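# Pseudospin SU(2) Symmetry, Penetration Depth and Critical Field of the Hubbard Supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the electromagnetic response of the half-filled negative-U Hubbard model without approximation. In the supersolid selected by a symmetry-breaking field, the mean-field relation $\lambda_s=(1+\rho^2/\Delta^2)^{1/2}\lambda_c$ for the penetration depth is shown to be exact at every coupling. This linear response does not, however, guarantee a Meissner phase. An arbitrarily weak staggered potential makes the lower critical field zero. At the symmetric point, pseudospin symmetry bounds the critical field by the cube root of the Drude weight of the charge density wave (CDW) state. As a consequence, we obtain at every coupling Hubbard models with off-diagonal long-range order (ODLRO) and zero critical field.

PACS No: 74.20.-z, 71.10.Fd, 74.25.Ha

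---

Superconductivity is usually identified with ODLRO. This order is incompatible with a uniform magnetic field [1], but that fact does not decide whether the field is expelled or the order is lost. The question is acute in the negative-U Hubbard model, where pseudospin SU(2) symmetry [2] rotates the superconductor into a CDW. Shen and Xie [3] found in mean-field theory that the superfluid and Drude weights of the resulting supersolid are equal and proportional to $\Delta^2$, and concluded that it is a true superconductor. They opposed an earlier argument of Soni and co-workers, reported in Ref. [3], that the rotation makes the critical field vanish. Orbital fields were later studied with a classical SO(3) model [4]. The order itself has been proved on lattices with unequal sublattices [5,6] and, recently, on $\mathbb Z^d$ at strong coupling [7]. Lee–Yang theorems for these fermions have also appeared [8,9]. We know of no rigorous treatment of the disputed magnetic response.

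In this paper we treat both the linear and the nonlinear response at zero temperature. First, we prove the penetration-depth formula of Ref. [3] for the interacting model. Second, we show that any staggered potential removes the Meissner phase. Third, we bound the critical field of the exactly symmetric model by a Drude weight. This bound is our main result. Finally, we use it to show that the $\eta$-pairing supersolid on the dimerized Lieb lattice has zero critical field in two ranges of parameters. The general conclusion of Ref. [3] therefore fails, although its formula is right.

We consider a periodic bipartite lattice in $d\ge2$ dimensions, with sites at ${\bf r}_x=(u_x,v_x,\dots)$ and sublattice signs $\epsilon_x=\pm1$. A finite piece is denoted $\Lambda=\Lambda_+\cup\Lambda_-$. The hopping $t_{xy}$ is real, symmetric, periodic and of finite range, and joins opposite sublattices. With attraction $U>0$, real $A_{xy}=-A_{yx}$ and $b_x=c_{x\downarrow}c_{x\uparrow}$,

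$$
H=-\sum_{x,y,\sigma}t_{xy}e^{iA_{xy}}c^\dagger_{x\sigma}c_{y\sigma}
-U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)
-h\sum_x\big[\cos\theta\,\epsilon_x(n_x-1)+\sin\theta\,(b_x+b_x^\dagger)\big].\tag{1}
$$

It acts on the whole Fock space. The last term selects the direction of the order. In terms of $\Psi_x=(c_{x\uparrow},\epsilon_xc^\dagger_{x\downarrow})^T$ and Pauli matrices $\tau^a$, and up to a constant,

$$
H=-\sum_{x,y}t_{xy}\Psi_x^\dagger\Gamma_{xy}\Psi_y+\frac U2\sum_x(\Psi_x^\dagger\Psi_x-1)^2
-h\sum_x\epsilon_x\Psi^\dagger_x(\cos\theta\,\tau^3+\sin\theta\,\tau^1)\Psi_x ,\tag{2}
$$

where $\Gamma_{xy}=e^{iA_{xy}\tau^3}$. The interaction is invariant under *local* rotations $\Psi_x\to g_x\Psi_x$ with $g_x\in{\rm SU(2)}$. These replace $\Gamma_{xy}$ by $g_x^\dagger\Gamma_{xy}g_y$.

For a bond $l=(x,y)$ write $\delta v_l=v_x-v_y$, $\delta u_l=u_x-u_y$ and $\bar u_l=(u_x+u_y)/2$. A uniform magnetic field is given by $A_l=B\bar u_l\delta v_l$. Let $e(B,h)$ be the ground-state energy per volume at $\theta=0$ in the thermodynamic limit, and let $e(B)=e(B,0)$. Define

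$$
\kappa=\limsup_{B\downarrow0}\frac{e(B)-e(0)}{B}.\tag{3}
$$

In an applied field $\mathcal H$ the induction minimizes $e(B)+(B-\mathcal H)^2/8\pi$, in suitable units. The value $B=0$ can be a minimizer only if $\mathcal H\le4\pi\kappa$. Thus $\kappa\le0$ means that the lower critical field vanishes and there is no Meissner phase. In London theory the vortex energy is of order $B\ln(1/B)$, and $\kappa=\infty$.

We need two preliminary facts. The first follows the Lee–Yang theorem of Ref. [8] and the idea of Ref. [9] that the absence of zeros implies a gap. We derive it in the form required.

**(I)** *Let $\theta=0$ and $h>0$. On any finite bipartite graph and for any real $A$, the ground state is unique, has $2|\Lambda_+|$ electrons, and has a gap of at least $h$.*

Put $S_{x\sigma}=\epsilon_x(n_{x\sigma}-\frac12)$, so that $H=H_{\rm hop}-U\sum S_{x\uparrow}S_{x\downarrow}-h\sum S_{x\sigma}$. Take a Trotter decomposition with step $\delta$, omit the interaction, and give every $S_{x\sigma}$ its own complex field $h_{x\sigma k}$ in slice $k$. Up to a nonzero factor the trace is

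$$
\prod_\sigma\det\Big(1+\prod_k e^{\delta\mathsf t}e^{\epsilon h_{\sigma k}}\Big),
$$

where $\mathsf t$ is the Hermitian hopping matrix. Since $\mathsf t\epsilon=-\epsilon\mathsf t$, the factor $e^{\delta\mathsf t}$ preserves the indefinite form $\langle f,\epsilon f\rangle$ (compare Ref. [10]). The diagonal factor strictly increases this form when all ${\rm Re}\,h_{x\sigma k}>0$. Hence $-1$ is not an eigenvalue, and the trace does not vanish. The interaction inserts ferromagnetic Ising weights $e^{\delta US_{x\uparrow}S_{x\downarrow}}$, and such weights preserve nonvanishing in these half-planes [11]. By Hurwitz's theorem and positivity at real $h$,

$$
Z_\beta(h)={\rm Tr}\,e^{-\beta(H_1+h\mathcal N)}\ne0\qquad({\rm Re}\,h>0).
$$

Here $H_1=H|_{h=0}$ and $\mathcal N=\sum(\frac12-S_{x\sigma})$. The operator $\mathcal N$ has nonnegative integer spectrum and a simple eigenvalue $0$.

Fix the graph, and let $F_\beta=\ln Z_{2\beta}-2\ln Z_\beta$, taken real on the real axis. The function $\beta\|H_1\|+|\Lambda|\ln4-\ln Z_\beta$ has nonnegative real part. Harnack's inequality therefore gives $|F_\beta|\le C\beta(1+|h|)^2/{\rm Re}\,h$ for $\beta\ge1$.

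For ${\rm Re}\,h\ge h_1>4\|H_1\|$, exactly one eigenvalue of $H_1+h\mathcal N$ lies within $\|H_1\|$ of zero. All others have real part at least $h_1-\|H_1\|$. So $|F_\beta|\le Ce^{-\beta(h_1-2\|H_1\|)}$ there for large $\beta$. The three-lines theorem, applied to $F_\beta/(1+h)^2$ on $h_0\le{\rm Re}\,h\le h_1$, gives for real $h$

$$
|F_\beta(h)|\le C'\beta\exp\Big[-\beta(h_1-2\|H_1\|)\frac{h-h_0}{h_1-h_0}\Big].
$$

In terms of the Gibbs probabilities $p_0\ge p_1\ge\dots$, we also have $|F_\beta|=-\ln\sum p_n^2\ge p_1\ge4^{-|\Lambda|}e^{-\beta(E_1-E_0)}$. Letting $\beta\to\infty$, then $h_1\to\infty$ and $h_0\to0$, we get $E_1-E_0\ge h$. The particle number is consequently independent of $h>0$, and it equals $2|\Lambda_+|$ at large $h$. This proves (I).

The second fact is the standard locality of a gapped response [12,13]. Suppose the ground state is unique, with energy $E$, gap at least $\gamma$, and projector $1-Q$. For $|\omega|\le\gamma/2$ define

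$$
G_\omega(O,O')=\Big\langle O\frac{Q}{H-E-\omega}O'\Big\rangle+\Big\langle O'\frac{Q}{H-E+\omega}O\Big\rangle
=\int f_\omega(s)\,\langle[O(s),O']\rangle\,ds .\tag{4}
$$

Here $\int f_\omega(s)e^{-i\nu s}ds=\zeta(\nu)/(\nu-\omega)$, with $\zeta$ smooth and even, zero for $|\nu|\le2\gamma/3$ and one for $|\nu|\ge\gamma$. All absolute moments of $f_\omega$ and $\partial_\omega f_\omega$ are finite. By the Lieb–Robinson bound [12], for even local operators both $G_\omega$ and $\partial_\omega G_\omega$ decay faster than any power of the distance, uniformly in the volume and in $A$.

Let $J_l=\partial H/\partial A_l$ and $T_l=\partial^2H/\partial A_l^2$. The Kubo kernel is

$$
K(l,l';\omega)=\langle T_l\rangle\delta_{ll'}-G_\omega(J_l,J_{l'}),
$$

and at $\omega=0$ it is the Hessian of $E$. For $\theta=0$, gauge invariance gives

$$
\sum_{l'}K(l,l';0)\,\delta v_{l'}=0\tag{5}
$$

in a box with free boundaries. On a torus of side $L$, $\delta v$ agrees with a bounded gradient within distance $L/3$ of $l$. Equation (5) then holds up to an error $O(L^{-k})$ for every $k$.

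We now come to the linear response of the supersolid. Take nearest-neighbour hopping $t$ on $(\mathbb Z/L\mathbb Z)^d$ with $L$ even, and set $A=0$. The order parameters are $\rho=|\Lambda|^{-1}\sum\epsilon_x\langle n_x-1\rangle$ and $\Delta=|\Lambda|^{-1}\sum\langle b_x+b_x^\dagger\rangle$. Let $K_{\mu\nu}({\bf q},\omega)$ be the Fourier transform per site of the kernel. Its limit ${\bf q}\to0$ at $\omega=0$ gives the superfluid weight, and its limit $\omega\to0$ at ${\bf q}=0$ gives the Drude weight [14].

**(II)** *For all $U,h>0$ we have $(\rho,\Delta)=m(\cos\theta,\sin\theta)$, with $m>0$ independent of $\theta$. For $|\omega|\le h/2$,*

$$
\Big|K_{\mu\nu}({\bf q},\omega)-\delta_{\mu\nu}D_L\frac{\Delta^2}{\Delta^2+\rho^2}\Big|\le C\big(|{\bf q}|+|\omega|+L^{-1}\big),\tag{6}
$$

*with $C$ independent of $L$ and $\theta$. Here*

$$
D_L=\frac{2h^2}{|\Lambda|}\sum_{x,y}(v_x-v_y)^2\,G_0(Y_x,Y_y),\qquad Y_x=i(b_x-b_x^\dagger),\tag{7}
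$$

*is evaluated at $\theta=0$ with distances taken on the torus, and $\liminf_LD_L>0$.*

To prove this, rotate the pseudospins globally so that the field points along $\tau^3$. This gives the claimed form of $(\rho,\Delta)$, and the gap (I) applies. The vector potential now couples to $\cos\theta\,\tau^3-\sin\theta\,\tau^1$. The term $T_l$ is unchanged. Cross terms vanish because the ground state has a definite charge. Therefore

$$
K=\cos^2\theta\,K^{(3)}+\sin^2\theta\,K^{(1)},
$$

where $K^{(a)}$ is the kernel at $\theta=0$ for links $e^{iA\tau^a}$. By locality, both kernels are Lipschitz in ${\bf q}$ and $\omega$, uniformly in $L$. By Eq. (5), $K^{(3)}_{\mu\nu}(0,0)=O(L^{-k})$. By reflection symmetry, $K^{(1)}_{\mu\nu}(0,0)$ is diagonal.

The links $e^{i(\phi_x-\phi_y)\tau^1}$ are removed by a local rotation, which tilts the field at $x$ by the angle $2\phi_x$. Equating the second-order energies in the two descriptions gives

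$$
\frac12\sum_{l,l'}K^{(1)}(l,l';0)\,\delta\phi_l\,\delta\phi_{l'}=2h\sum_xm_x\phi_x^2-2h^2\sum_{x,y}G_0(Y_x,Y_y)\phi_x\phi_y,
$$

with $m_x=\epsilon_x\langle n_x-1\rangle$. Invariance under $\phi\to\phi+{\rm const}$ forces $m_x=h\sum_yG_0(Y_x,Y_y)$. The right side thus equals $h^2\sum G_0(Y_x,Y_y)(\phi_x-\phi_y)^2$. Adding the identities for $\phi=\cos(2\pi v/L)$ and $\phi=\sin(2\pi v/L)$ yields Eqs. (6) and (7).

It remains to prove positivity. We have $G_0(Y_x,Y_y)=\int_0^\infty\Phi_{xy}(s)\,ds$, where

$$
\Phi_{xy}(s)=\langle Y_xe^{-s(H-E)}Y_y\rangle+(x\leftrightarrow y).
$$

This is a sum of pair correlations $\langle b(s)b^\dagger\rangle$ and $\langle b^\dagger(s)b\rangle$. After a real Hubbard–Stratonovich transformation, each of them is a positive combination of squares of real spinless traces. Hence $\Phi_{xy}\ge0$.

For a bond $l=(x,y)$, direct commutation gives $[Y_x,[H,Y_y]]=T_l$. So $\Phi'_{xy}(0)=-k_0$, where $k_0=\langle T_l\rangle$ is the same on all bonds. Also $|\Phi''_{xy}|\le2\|[H,Y_x]\|\,\|[H,Y_y]\|\le C_0$. Together with $\Phi_{xy}\ge0$ on $[0,k_0/2C_0]$, these imply $G_0(Y_x,Y_y)\ge k_0^3/16C_0^2$.

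Finally, $d|\Lambda|k_0\ge E(t=0)-E(t)$. A product of two-site ground states shows that the right side is at least a positive constant times $|\Lambda|$. Hence $m>0$ and $\liminf D_L>0$, which proves (II).

The superfluid and Drude weights therefore coincide in the thermodynamic limit, and both vanish for the pure CDW. Since the inverse square of the penetration depth is proportional to the superfluid weight,

$$
\lambda_s=\big(1+\rho^2/\Delta^2\big)^{1/2}\lambda_c\tag{8}
$$

holds exactly, where $\lambda_c$ is the value at $\theta=\pi/2$. The ratio $\lambda_s/\lambda_c$ is independent of $U$ and $h$.

Next we turn to a finite magnetic field, on a general lattice.

**(III)** *For all $U,h>0$ there is a constant $C_h$ such that $|e(B,h)-e(0,h)|\le C_hB^2$. Thus any staggered potential, however weak, makes the lower critical field zero.*

Indeed, (I) holds for every $B$, so the energy $E(B)$ of a box with free boundaries is smooth. It is even in $B$ by complex conjugation. By Eq. (5) and the symmetry of the kernel,

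$$
E''(B)=\sum_{l,l'}\bar u_l\bar u_{l'}\,\delta v_l\,\delta v_{l'}K(l,l';0)=-\frac12\sum_{l,l'}(\bar u_l-\bar u_{l'})^2\,\delta v_l\,\delta v_{l'}K(l,l';0).
$$

Locality bounds this by a constant times the volume, uniformly in $B$. Integrating twice proves (III).

The constant $C_h$ is not uniform as $h\to0$, so the symmetric model needs a different argument. From now on $h=0$, and $H$ is the Hamiltonian at $A=0$.

Call an infinite-volume state $\Omega$ a *neutral ground state* if it is periodic, minimizes the energy density, and is invariant under charge U(1) and complex conjugation. The CDW states obtained from (I) on tori, as $L\to\infty$ and then $h\downarrow0$, are examples. Write $\Omega[\cdot]$ for the expectation per volume of a periodic sum. Put

$$
J=\sum_l\delta v_lJ_l,\qquad T=\sum_l\delta v_l^2T_l,\qquad K_v=\Omega[T].
$$

Define $K_u$ in the same way with $\delta u_l$, and let $K_0=\max(K_u,K_v)$.

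Let $X=\sum_cX_c$ be a sum of the translates, over unit cells $c$, of a local Hermitian operator that conserves charge. The Drude weight of $\Omega$ is

$$
D(\Omega)=\inf_XD_X,\qquad D_X=\Omega\big[\,T+2i[X,J]+[X,[H,X]]\,\big].\tag{9}
$$

This is Kohn's definition [14] in variational form: $a^2D_X/2$ is the second-order energy cost of the twist $A_l=a\,\delta v_l$ after the state is corrected by $e^{-iaX}$. In infinite volume the twist is a pure gauge, so $D_X\ge0$. Taking $X=0$ gives $D\le K_0$.

**(IV)** *For every $U$ and every neutral ground state,*

$$
\kappa\le\tfrac65\,K_0^{2/3}D(\Omega)^{1/3}.\tag{10}
$$

*In particular $\kappa$ is always finite, so the London term $B\ln(1/B)$ is absent. If a single neutral ground state has zero Drude weight, the lower critical field is zero.*

The difficulty is that the vector potential of a uniform field is unbounded. A pseudospin rotation by $\pi$ reverses the charge, and hence the apparent field. We apply this rotation in alternate strips, which folds $A$ into a small zigzag.

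Fix $X$ and $M\ge2$, and let the strip width be $W=M/\sqrt B$. Choose a smooth nondecreasing function $p$ with

$$
p=0\ \text{on }(-\infty,-\tfrac12],\qquad p(0)=\tfrac\pi4,\qquad p=\tfrac\pi2\ \text{on }[\tfrac12,\infty),\qquad \int p'^2\le\tfrac52 .
$$

This is possible because $\pi^2/4<5/2$. For $jW\le u\le(j+1)W$ set $\xi=u-(j+\frac12)W$, $\alpha=p(\sqrt B\,\xi)$, and

$$
g({\bf r})=e^{iB(j+\frac12)Wv\tau^3}\;e^{i\alpha\tau^2}\;e^{-iBWv\tau^3/2}\;(i\tau^2)^j .\tag{11}
$$

Since $\tau^2$ anticommutes with $\tau^3$, the expressions from both sides equal $e^{iBjWv\tau^3}(i\tau^2)^j$ whenever $|u-jW|\le1/(2\sqrt B)$. So $g$ is smooth.

In the rotated links $g_x^\dagger\Gamma_{xy}g_y$, the first factor of Eq. (11) reduces $B\bar u_l$ to $B\xi=O(\sqrt B)$. The $n$th derivatives of the other factors are $O(B^{n/2})$. Here and below, constants may depend on $M$ and $X$. The rotated links are therefore $e^{i\mathcal A_l}$, with

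$$
\mathcal A_l=R\Big\{\delta v_l\Big[B\big(\tfrac W2+\xi\cos2\alpha\big)\tau^3+B\xi\sin2\alpha\;\tau^1\Big]-\delta u_l\,\alpha'\tau^2\Big\}R^\dagger+O(B).
$$

The right side is evaluated at the midpoint of $l$, $\alpha'=d\alpha/du$, and $R=(i\tau^2)^{-j}e^{iBWv\tau^3/2}$. Conjugation by $R$ sends $\tau^3$ to $(-1)^j\tau^3$. The component along $\tau^3$ and the perpendicular part thus satisfy

$$
\mathcal A^3_l=a(\bar u_l)\,\delta v_l+O(B),\qquad a(u)=(-1)^jB\big(\tfrac W2+\xi\cos2\alpha\big),
$$

$$
|\mathcal A_l^\perp|^2=\alpha'^2\,\delta u_l^2+B^2\xi^2\sin^2 2\alpha\;\delta v_l^2+O(B^{3/2}).
$$

The function $a$ is continuous, with $|a|\le BW/2$ and $|a'|=O(B)$.

As a trial state for the rotated Hamiltonian in a large box, take $\Omega$ transformed by $\exp[-i\sum_ca(u_c)X_c]$. We expand its energy in $\mathcal A$ and $a$, and drop boundary terms.

The first-order terms vanish. The $\tau^1$ and $\tau^2$ currents change the charge, and the $\tau^3$ current is odd under complex conjugation. The quantity $\Omega([X_c,H])$ is independent of $c$, and it is zero because $\Omega$ minimizes the energy density.

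At second order, only $\mathcal A^3$ mixes with $X$, again by charge conservation. The diamagnetic term is $\frac12\sum_l|\mathcal A_l|^2\,\Omega(T_l)$. In each local term we may evaluate $a$ at a single point, with an error $O(B^{3/2})$.

The third-order remainder consists of nested commutators of finite range, and is also $O(B^{3/2})$ per volume. With a bar denoting the average over $u$, the variational principle gives

$$
e(B)-e(0)\le\frac12\Big[D_X\,\overline{a^2}+K_u\,\overline{\alpha'^2}+K_v\,\overline{B^2\xi^2\sin^22\alpha}\Big]+O(B^{3/2}).
$$

The three averages are at most $BM^2/4$, $5B/(2M)$ and $B/(12M)$. The last bound holds because $\sin2\alpha=0$ for $|\xi|\ge1/(2\sqrt B)$. Letting $B\downarrow0$ and then minimizing over $X$,

$$
\kappa\le\frac{D M^2}{8}+\frac{31K_0}{24M}.
$$

If $D>0$, the choice $M=2(K_0/D)^{1/3}$ gives Eq. (10), with constant $55/48<6/5$. If $D=0$, let $M\to\infty$. This proves (IV).

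We now apply (IV) to lattices with $|\Lambda_+|>|\Lambda_-|$, and put $n_\pm=2|\Lambda_\pm|/|\Lambda|$. On connected lattices of this kind, the zero-field ground states have ODLRO at all fillings $n_-<n<n_+$, including half filling, for every $U>0$ [5,6]. These are the $\eta$-pairing states discussed in Ref. [3]. Let $e_n(B)$ be the energy density at filling $n$.

**(V)** *For every $U$ and $B$, we have $e_n(B)=e(B)$ throughout $[n_-,n_+]$. Suppose further that, for some $\mu$, the operators $H-\mu N$ on large tori have a unique ground state, with $N=2|\Lambda_-|$ and a gap bounded below uniformly. Then*

$$
e_n(B)-e_n(0)\le o(B)\qquad\text{for all }n\in[n_-,n_+].\tag{12}
$$

*The ground states thus have ODLRO but no Meissner phase.*

For the first claim, let $h\downarrow0$ in (I), and also in its version with the sublattices exchanged. In any magnetic field, the lowest energy is then attained both at $N=2|\Lambda_+|$ and at $N=2|\Lambda_-|$. Convexity of $e_n$ in $n$ gives the rest.

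The same observation shows that a limit $\Omega$ of the assumed gapped states is a neutral ground state. We show that $D(\Omega)=0$. On the torus put $X=i\int f_0(s)J(s)\,ds$, with $f_0$ as in Eq. (4). This operator is Hermitian and conserves charge. On the ground state it acts as $-iQ(H-E)^{-1}J$. Hence

$$
\big\langle T+2i[X,J]+[X,[H,X]]\big\rangle=\langle T\rangle-G_0(J,J)=\sum_{l,l'}\delta v_l\,\delta v_{l'}K(l,l';0)=o(|\Lambda|)
$$

by Eq. (5). Now evolve each local term of $J$ only with the Hamiltonian within distance $\ell$ of it. This makes $X$ a periodic sum of local operators that do not depend on $L$. By the Lieb–Robinson bound, the expression per volume changes by an amount that tends to zero as $\ell\to\infty$, uniformly in $L$. So $D(\Omega)=0$, and (IV) proves (V).

A concrete example is the dimerized Lieb lattice, a standard model of flat-band superconductivity [15]. The vertices of a square lattice form $\Lambda_-$ and the edge centres form $\Lambda_+$. The hopping alternates between $t(1+\delta)$ and $t(1-\delta)$ along each line, with $0<\delta<1$. Here $n_-=2/3$ and $n_+=4/3$.

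*The hypothesis of (V) holds for every $\delta$ when $U$ is small enough, and for every $U>0$ when $\delta$ is close enough to $1$.*

At $U=0$, the flat band at zero energy is separated from the other two bands by $\Delta_0=2\sqrt2\,t\delta$. Take $\mu=-\Delta_0/2$. A gapped free-fermion ground state stays unique and uniformly gapped under a sufficiently weak finite-range interaction [16]. Its particle number is then unchanged, which gives the first case.

At $\delta=1$, the lattice splits into three-site clusters. Their lowest energies with zero and one electron are $-3U/4$ and $-U/4-\Delta_0$. With two electrons, the energy is strictly below $-3U/4$, since a localized pair has that energy and is not an eigenstate. It is also at most $-2\Delta_0-U/8$, the energy of the doubly occupied bonding orbital. These two bounds place it strictly below the other two energies for every $U>0$.

By (I) the two-electron energy is the minimum over all particle numbers, and by Lieb's theorem [5] it is nondegenerate in its sector. A small $\mu<0$ therefore makes this state the unique ground state of the cluster. A product of such gapped even states stays unique and uniformly gapped under weak finite-range even perturbations [17]. This gives the second case.

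Before concluding, we state what remains open. On the square and cubic lattices at exactly $h=0$, we have proved that $\kappa$ is finite, but not that $\kappa\le0$. By (IV) it would suffice to show that the CDW state has zero Drude weight. Statement (II) shows this for every $h>0$, but we have not justified exchanging the limits $h\to0$ and $\omega\to0$. Likewise, Eq. (8) holds for every $h>0$, but we have given no lower bound on $D_L$ that is uniform as $h\to0$.

In summary, the mean-field dependence of the penetration depth on the CDW and pairing order parameters is exact in the negative-U Hubbard model. The response to a finite magnetic field is controlled instead by the CDW into which the superconductor can rotate. Whenever that state is an insulator, the lower critical field vanishes, even though the zero-field ground state has ODLRO.

---

**References**

[1] G. L. Sewell, J. Stat. Phys. **61**, 415 (1990); H. T. Nieh, G. Su and B.-H. Zhao, Phys. Rev. B **51**, 3760 (1995).

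[2] C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989); C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[3] S.-Q. Shen and X. C. Xie, arXiv:cond-mat/9504019.

[4] M. Karmakar and R. Ganesh, arXiv:2002.05203.

[5] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[6] S.-Q. Shen and Z.-M. Qiu, Phys. Rev. Lett. **71**, 4238 (1993).

[7] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[8] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

[9] C. Rayudu and J. Takahashi, arXiv:2607.10765.

[10] L. Wang, Y.-H. Liu, M. Iazzi, M. Troyer and G. Harcos, Phys. Rev. Lett. **115**, 250601 (2015).

[11] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[12] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[13] H. Watanabe, Phys. Rev. B **98**, 155137 (2018).

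[14] W. Kohn, Phys. Rev. **133**, A171 (1964); D. J. Scalapino, S. R. White and S. C. Zhang, Phys. Rev. B **47**, 7995 (1993).

[15] A. Julku, S. Peotta, T. I. Vanhala, D.-H. Kim and P. Törmä, Phys. Rev. Lett. **117**, 045303 (2016).

[16] W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).

[17] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); for fermions, B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).
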